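\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\ad}{\operatorname{ad}}

\title{$(TE)$-structures over the globally nilpotent $F$-manifold germs $\cN_n$ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} Let $\cN_n$ be the $F$-manifold germ with the constant multiplication of $\C[x]/(x^n)$. David and Hertling classified the Euler fields and the $(TE)$-structures for $n=2$. For every $n$, we classify the Euler fields on $\cN_n$ and determine those induced by a $(TE)$-structure. We list the $(TE)$-structures whose Euler field is not regular, and show that their formal and holomorphic classifications agree. For regular Euler fields the problem is equivalent to a classical one in one variable. For $n\geq 3$, the existence of a $(TE)$-structure is not a formal invariant of the Euler field.

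\section{Introduction}

An $F$-manifold \cite{HM99} is a complex manifold whose tangent bundle carries a commutative and associative multiplication $\circ$ with unit, subject to an integrability condition. An Euler field is a vector field $E$ with $L_E(\circ)=\circ$. Both appear on the base of a $(TE)$-structure, that is, of a flat meromorphic connection with a pole of Poincar\'e rank one, when the unfolding condition holds \cite{HHP}. The passage in the opposite direction is the central step in the construction of Frobenius manifolds \cite{DH19}. For a given germ of $F$-manifold, one therefore wants to know which Euler fields are induced by $(TE)$-structures, and what these structures are.

Both questions are settled in dimension two. David and Hertling treated the generically semisimple germs in \cite{DH19} and the globally nilpotent germ $\cN_2$ in \cite{DH20}. Hertling \cite{He21} then classified all $(TE)$-structures of rank two, with or without unfolding condition. In dimension three, Basalaev and Hertling \cite{BH} classified most germs of $F$-manifolds. An example going back to M.~Saito shows that $(TE)$-structures of rank three can depend on a functional parameter (Section 9 of \cite{He21}).

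We consider the germ $\cN_n=(\C^n,0)$, $n\geq2$, with coordinates $t_0,\dots,t_{n-1}$ and multiplication
$$
\partial_i\circ\partial_j=\partial_{i+j}\quad (i+j<n),\qquad \partial_i\circ\partial_j=0\quad (i+j\geq n).
$$
(Our indices are those of \cite{DH20} minus one.) This is the multiplication of every irreducible germ of a regular $F$-manifold \cite{DH17}. An Euler field on $\cN_n$ is determined by its restriction
$$
c\,\partial_0+g_1(t_1)\partial_1+\dots+g_{n-1}(t_1)\partial_{n-1}
$$
to the $t_1$-axis, where the constant $c$ and the functions $g_k$ are arbitrary. It is regular, in the sense that $E\circ$ has a single Jordan block, exactly when $g_1(0)\neq0$. Malgrange's theorem on universal deformations \cite{Ma86} applies in that case. For the other Euler fields we know of no earlier classification when $n\geq3$.

We prove that {\it an Euler field on $\cN_n$ is induced by a $(TE)$-structure if and only if, after an automorphism of $\cN_n$, each $g_k$ is a polynomial of degree at most $2k$} (Theorem \ref{induced}). The condition can be read off from the normal forms of Theorem \ref{euler}. We list the $(TE)$-structures with non-regular Euler field and describe their isomorphisms (Theorems \ref{list} and \ref{germs}). All formal isomorphisms between them converge (Theorem \ref{conv}).

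For regular Euler fields the classification contains that of all meromorphic connections in one variable with slopes less than one. There we record the polynomial normal forms and the isomorphism criterion which follow from the classical theory (Proposition \ref{regular}). We give explicit formal normal forms only for the smallest and the largest slope. These are the only two cases when $n=2$.

Several phenomena have no analogue for $\cN_2$. Euler fields have analytic invariants which are not formal, of the kind found by Martinet and Ramis for saddle-nodes \cite{MR}, and these obstruct $(TE)$-structures. There are also obstructions when $g_1$ has a simple zero. For one Euler field the $(TE)$-structures depend on $n-2$ arbitrary functions. For others they correspond to the conjugacy classes of the unitriangular group.

Our method is to restrict a $(TE)$-structure to the $t_1$-axis and to encode the restriction by two scalar differential operators. The first step is a version of the unfolding theorem of Hertling and Manin \cite{HM04}, which we need globally in $t_2,\dots,t_{n-1}$. The second is familiar from the theory of opers \cite{BD}.

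{\bf Structure of the paper.} Section \ref{prelim} fixes the setting and Section \ref{sec-euler} classifies the Euler fields. Section \ref{sec-axis} carries out the reduction to scalar operators. The formal and holomorphic classifications occupy Sections \ref{sec-formal} and \ref{sec-hol}. Section \ref{sec-induced} determines the induced Euler fields. The appendix treats a differential equation used in Section \ref{sec-euler}.

\section{Preliminary material}\label{prelim}

\begin{notation}{\rm Let $\cA=\C[x]/(x^n)$ and let $N$ be the matrix of multiplication by $x$. We identify $\partial_k$ with $x^k$, so that vector fields on $\C^n$ are $\cA$-valued functions. To a point $t$ we attach the polynomial $t(x)=\sum t_kx^k$ and its derivative $t'(x)$. The {\it axis} is the curve $p\mapsto(0,p,0,\dots,0)$. By $\Delta$ we denote a disc centred at $0$, which may be shrunk finitely often. We put
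$$
Z=\{t_0=t_1=0\},\qquad U=\Delta\times\Delta\times\C^{n-2},
$$
and $\partial=\partial_p$, $\theta=p\partial$, $\vartheta=z\partial_z$. The space of polynomials in $p$ of degree $<n$ is $\cP$. A {\it symbol} is an element
$$
h=c+\sum_{k=1}^{n-1}g_k(p)x^k\in\C\{p\}\otimes\cA,\qquad c\in\C .
$$
We write $g=g_1$. The bracket of two symbols is $\{f,h\}=f_xh_p-f_ph_x$. The symbols divisible by $x^2$ form a nilpotent Lie algebra $\mathfrak n$.}
\end{notation}

\subsection{Euler fields and automorphisms}

For a symbol $h$ define vector fields
$$
X_h=h(x,t'(x)),\qquad E_h=t(x)-xt'(x)+X_h .
$$
They are defined on $U$ and restrict to $h$ on the axis.

\begin{lem}\label{fields}
The Euler fields on $\cN_n$ are the fields $E_h$. Moreover,
\begin{equation}\label{brackets}
[X_f,X_h]=X_{\{f,h\}},\qquad [E_h,X_f]=X_{xf_x-f+\{h,f\}} .
\end{equation}
\end{lem}

\begin{proof}
The field $t(x)+X$ is an Euler field if and only if $dX$ is everywhere a derivation of $\cA$. This means
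$$
\partial_0X=0,\qquad \partial_1X\in x\cA,\qquad \partial_kX=kx^{k-1}\partial_1X
$$
(compare \cite{PS}). A solution is determined by its restriction to the axis, which is a symbol, and each $X_h$ is a solution. Since $xt'(x)=X_{xp}$, the first claim follows. For (\ref{brackets}), use that the derivative of $t'(x)$ along $X_f$ is $f_x+f_pt''(x)$ modulo $x^{n-1}$.
\end{proof}

It is convenient to let the base point move in $Z$. Let $G$ be the group of germs along $Z$ of automorphisms of $(\C^n,\circ)$ which preserve $Z$.

For $f\in\mathfrak n$, the $k$-th component of $X_f$ depends only on $t_1,\dots,t_{k-1}$, so $\exp X_f\in G$. The map $\exp X_{x^k\varphi(p)}$, $k\geq2$, fixes $t_0,\dots,t_{k-1}$ and adds $\varphi(t_1)$ to $t_k$. By (\ref{brackets}), pulling back $E_h$ by it preserves $c,g_1,\dots,g_{k-1}$ and subtracts from $g_k$ the function
\begin{equation}\label{Lambda}
\Lambda_k\varphi=g\varphi'+(k-1-kg')\varphi .
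\end{equation}

Any $\phi\in\mathrm{Aut}(\C,0)$ is the time-one map of a time-dependent field $\varphi_s\partial$ with $\varphi_s(0)=0$. The flow equations of $X_{x\varphi_s}$ are triangular, and for $k\geq2$ the $k$-th one is affine in $t_k$. They therefore define an element $\hat\phi\in G$, the {\it lift} of $\phi$. It acts as $\phi$ on the axis and transforms each $g_k$ as the tensor $g_k\partial^{\otimes k}$.

\begin{lem}\label{group}
Every isomorphism between germs of $(\C^n,\circ)$ at points of $Z$ extends to an element $\exp X_f\circ\hat\phi$ of $G$, with $f\in\mathfrak n$.
\end{lem}

\begin{proof}
These elements form a group. It contains the translations by points $\tau\in Z$, namely $\exp X_{\tau(x)}$. So we may assume that the isomorphism $\Phi$ is defined near $0$. Since $\partial_k\Phi=(\partial_1\Phi)^k$, it is determined by its restriction to the axis. This is a curve $(0,\gamma_1,\dots,\gamma_{n-1})$ with $\gamma_1\in\mathrm{Aut}(\C,0)$. Composing with maps $\exp X_{x^k\varphi}$ we remove $\gamma_2,\dots,\gamma_{n-1}$ in turn, and arrive at $\hat\gamma_1$.
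\end{proof}

\subsection{$(TE)$-structures over $\cN_n$}

A $(TE)$-structure is a flat connection with connection form $z^{-1}\sum A_kdt_k+z^{-2}B\,dz$, where the matrices $A_k$ and $B$ are holomorphic in $(z,t)$. Flatness reads
\begin{align}
\label{flat1}&z\partial_jA_k-z\partial_kA_j+[A_j,A_k]=0,\\
\label{flat2}&z\partial_kB-z^2\partial_zA_k+zA_k+[A_k,B]=0 .
\end{align}
It {\it lies over} $\cN_n$ if in some frame $A_k\equiv N^k$ modulo $z$. This includes the unfolding condition. Then $B\equiv-E(N)$ modulo $z$ for an Euler field $E$, the {\it induced} one \cite{HHP}. A gauge isomorphism is an invertible matrix $T$ with
\begin{equation}\label{gauge}
z\partial_kT+A_kT-T\tilde A_k=0,\qquad z^2\partial_zT+BT-T\tilde B=0 .
\end{equation}
A general isomorphism is a gauge isomorphism composed with a holomorphic automorphism of the base. As in \cite{DH20}, {\it formal} means that the matrices are formal series in $z$ whose coefficients are holomorphic on a common domain.

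A {\it structure along $Z$} is a formal $(TE)$-structure over $U$ with $A_k\equiv N^k$. An {\it axial structure} with symbol $h$ is a formal $(TE)$-structure over $\Delta$ whose two matrices satisfy $A\equiv N$ and $B\equiv-h(N,p)$ modulo $z$. Adding a constant scalar matrix to $B$ changes only $c$. In proofs we therefore take $c=0$ when convenient.

\section{Classification of Euler fields}\label{sec-euler}

We write a non-zero rational number as $\lambda=\epsilon a/b$, with $\epsilon=\pm1$ and $a,b$ coprime positive integers. We then put
$$
e_m=x^{1+am}p^{1+(a-\epsilon b)m}\qquad(m\geq1),
$$
with $e_m=0$ if $1+am\geq n$ or if the exponent of $p$ is negative. Let $\mathfrak r_\lambda$ be the span of the $e_m$. For all other $\lambda\in\C$ let $\mathfrak r_\lambda=0$.

\begin{thm}\label{euler}
i) Every $G$-orbit of Euler fields contains a field $E_h$ with $h-c$ of one of the following forms:
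\begin{align}
\tag{E1}&x;\\
\tag{E2}&\lambda xp,\quad\lambda\in\C;\\
\tag{E3}&\lambda xp+e_m+\gamma e_{2m},\quad \lambda\in\mathbb Q^*,\ e_m\neq0,\ \gamma\in\C;\\
\tag{E4}&xg+\sum_{k=2}^{n-1}(xg)^k\sum_{j=J+1}^{J+r-1}c_{kj}p^j,\quad g=\frac{p^r}{1+\kappa p^{r-1}},
\end{align}
where $r\geq2$, $\kappa,c_{kj}\in\C$ and $J=\lceil n|\kappa|\rceil$. Hence $\cN_n$ with any Euler field is isomorphic to the germ of some $(\C^n,\circ,E_h)$ from this list at a point $\tau\in Z$. In case {\rm(E1)} one can take $\tau=0$.

ii) Distinct symbols of the list lie in distinct orbits, except for the identifications $c_{kj}\mapsto\sigma^{k-1}\zeta^jc_{kj}$ in {\rm(E4)}, where $\sigma\in\C^*$ and $\zeta^{r-1}=1$.

iii) The stabilizer $G_h$ of $E_h$ consists of all lifts if $h=c$, and of the lifts of the maps $p\mapsto p/(1-sp)$ if $h=c+xp^2$. If $g=\lambda p\neq0$, it consists of the elements $\exp X_f\circ\hat\phi$ which fix $E_h$, with $f\in\mathfrak r_\lambda$ and $\phi$ linear.
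\end{thm}

\begin{proof}
The constant $c$ and the conjugacy class of $g\partial$ are invariants. By the classification of vector fields in one variable, a lift brings $g$ to exactly one of the forms $1$, $\lambda p$ and $p^r/(1+\kappa p^{r-1})$. (This is the case $n=2$, see Section 5 of \cite{DH20}.) If $g=1$, then $\Lambda_k$ maps $p\,\C\{p\}$ onto $\C\{p\}$. So automorphisms which fix the origin remove $g_2,\dots,g_{n-1}$.

Let $g=\lambda p$. Then $\Lambda_kp^j=(k-1+\lambda(j-k))p^j$. Hence $\C\{p\}=\ker\Lambda_k\oplus\operatorname{im}\Lambda_k$ and $\bigoplus_{k\geq2} x^k\ker\Lambda_k=\mathfrak r_\lambda$. We can therefore achieve $h\in c+\lambda xp+\mathfrak r_\lambda$.

Suppose that $\exp X_f$ maps one such symbol to another. The lowest term $x^k\varphi$ of $f$ satisfies $\Lambda_k\varphi\in\ker\Lambda_k$, so it lies in $\mathfrak r_\lambda$. Splitting off its exponential and repeating, we get $f\in\mathfrak r_\lambda$. If $\lambda\neq0$, only linear maps $\phi$ preserve $g\partial$. The fields $X_{e_m}$ commute with $E_{c+\lambda xp}$, and $\{e_m,e_l\}=\epsilon b(m-l)e_{m+l}$. So $e_m\mapsto-\epsilon b\,y^{m+1}\partial_y$ identifies the remaining problem with the classification of jets of vector fields in one variable $y$. A non-zero jet is classified by its order $m+1$ and, if the jet reaches order $2m+1$, by its residue. This gives (E2) and (E3).

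Let $g$ vanish to order $r\geq2$. By Lemma \ref{coker}, $\Lambda_k$ is injective, and the coefficient of $x^k$ in (E4) runs through a complement of its image. So each orbit of $\exp X_{\mathfrak n}$ contains exactly one symbol (E4), and the stabilizer of this symbol in $\exp X_{\mathfrak n}$ is trivial. The centralizer of $g\partial$ is generated by its flow and by the maps $p\mapsto\zeta p$, which multiply $c_{kj}$ by $\zeta^j$.

To find the action of the flow, take $c=0$ and let $\Psi_s$, $\Psi^0_s$ be the flows of $E_h$ and $E_0=\sum(1-k)t_k\partial_k$. Both exist along $Z$ and rescale $\circ$ by $e^s$. So $\Psi_s\circ\Psi^0_{-s}$ belongs to $G$, and it acts on $t_1$ by the flow of $g\partial$. It pulls $E_h$ back to $(\Psi^0_s)_*E_h$, which has coefficients $e^{(1-k)s}g_k$. This proves ii), and iii) has been obtained along the way.
\end{proof}

\section{Reduction to scalar operators}\label{sec-axis}

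\subsection{Axial structures and pairs}

Let $\cW$ be the ring of series $R=\sum_{w\geq0}z^wr_w$, where $r_w$ is a differential operator on $\Delta$ of order at most $w$. We call $z^wr_w$ the component of {\it degree} $w$. Equivalently, $\cW$ consists of the power series in $z$ and $D=z\partial$ over $\cO(\Delta)$. An element $R$ is a unit if $r_0$ has no zeros. We have $\cW/z\cW=\cO(\Delta)[[x]]$, where $x$ is the class of $D$, and $z^{-1}[\ ,\ ]$ induces $\{\ ,\ \}$. For a symbol $h$ put $\hat h=c+\sum g_kD^k$.

Let $H$ be the module of sections of an axial structure, on which $\partial$ and $\vartheta$ act through the connection. Since $D^nH\subset zH$, it is a $\cW$-module. A {\it generator} is a section $v$ such that $v,Dv,\dots,D^{n-1}v$ is a frame. It satisfies equations
$$
Lv=0,\qquad(\vartheta+Q)v=0,
$$
where
\begin{equation}\label{pair}
L=D^n+z\sum_{j<n}u_j(p,z)D^j,\qquad Q\in z^{-1}\hat h+\cW,\qquad[\vartheta+Q,L]\in\cW L .
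\end{equation}
We call $(L,Q)$ a {\it pair}, and we write
$$
\cL=z^{-n}L,\qquad Q=c/z+\sum_{w\geq0}z^wq_w .
$$
Thus $q_w$ has order at most $w+1$, and its coefficient of $\partial^{w+1}$ is $g_{w+1}$.

By induction on powers of $z$, every element of $\cW$ has a unique remainder of order $<n$ modulo $\cW L$. Hence $H=\cW/\cW L$, and $Q$ may be taken of order $<n$. Conversely, a pair defines an axial structure on $\cW/\cW L$ by $\vartheta(Rv)=([\vartheta,R]-RQ)v$. This structure is holomorphic if $L$ and $zQ$ are polynomials in $D$ with convergent coefficients. The other generators are the sections $Rv$ with $R$ a unit. Passing to $Rv$ replaces $\vartheta+Q$ by $R(\vartheta+Q)R^{-1}$.

We call $\cL$ {\it pole-free} if it contains no negative powers of $z$. Its solutions in $\cO(\Delta)[[z]]$ then form a free $\C[[z]]$-module of rank $n$ with invertible Wronskian. The last condition in (\ref{pair}) then says that $\vartheta+Q-c/z$ preserves the solutions. Passing to $Rv$ replaces each solution $\psi$ by $R\psi$.

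\subsection{From the axis to $\cN_n$}

\begin{lem}\label{transport}
Consider a formal $(TE)$-structure $H$ over a polydisc with coordinates $p,s,\dots$, such that $D^nH\subset zH$ and $H$ has a generator. Assume that $\delta=\nabla_{\partial_s}-z^{-1}\hat f$ preserves $H$, where $f\in\C+\mathfrak n$. Then every generator over $\{s=0\}$ extends to a generator $v$ with $\delta v=0$. A section killed by $\delta$ is determined by its restriction to $\{s=0\}$.
\end{lem}

\begin{proof}
We let the coefficients in $\cW$ depend on all coordinates. Choose any generator $v_0$ which extends the given one, and write $\delta v_0=Yv_0$ with $Y\in\cW$. It suffices to solve
$$
\partial_sR=z^{-1}[\hat f,R]-RY,\qquad R|_{s=0}=1 .
$$
The operator $z^{-1}\ad\hat f$ raises the degree. So in each degree this is a linear ordinary differential equation in $s$, solvable on the whole polydisc, and the solution is a unit. The last claim follows by Taylor expansion in $s$.
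\end{proof}

\begin{prop}\label{unfold}
i) Every axial structure is the restriction of a structure along $Z$. If the former is holomorphic, the latter can be chosen holomorphic near every point of $Z$.

ii) Consider two formal $(TE)$-structures with $A_k\equiv N^k$ over a polydisc centred at $\tau\in Z$, for instance over $U$. They are gauge isomorphic if their restrictions to the parallel to the axis through $\tau$ are.
\end{prop}

\begin{proof}
i) Put $\Pi_kY=\sum_{i<k}A^iYA^{k-1-i}$. These operators commute with each other. We add the variables $t_k$, $k\neq1$, one at a time. We set $A_k=A^k$ and solve
\begin{equation}\label{CK}
\partial_kA=\Pi_k\partial_1A,\qquad\partial_kB=(k-1)A^k+\Pi_k\partial_1B .
\end{equation}
Modulo $z$ the first equation has the solution $N$. Every other coefficient $Y$ in the $z$-expansions satisfies $\partial_kY=\Pi_k^0\partial_1Y+(\text{known terms})$, where $\Pi_k^0$ is constant and nilpotent. Hence all coefficients are polynomials in the new variables over $\cO(\Delta)$.

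We check flatness. For a variable $t_j$ added earlier, $\mathsf F_j=\partial_jA-\Pi_j\partial_1A$ vanishes at $t_k=0$ and satisfies $\partial_k\mathsf F_j=\partial_1(\Pi_k\mathsf F_j)$. So $\mathsf F_j=0$. Then $\partial_j(A^i)=\Pi_i\Pi_j\partial_1A$ is symmetric in $i$ and $j$, which is (\ref{flat1}). Let $\mathsf G_j$ be the left side of (\ref{flat2}) for the index $j$. The second equation in (\ref{CK}) says $\mathsf G_k=\Pi_k\mathsf G_1$. The Bianchi identity gives
$$
(z\partial_k+\ad A^k)\mathsf G_j=(z\partial_j+\ad A^j)\mathsf G_k .
$$
For $j=1$, Taylor expansion in $t_k$ yields $\mathsf G_1=0$. Hence $\mathsf G_k=0$, and then $\mathsf G_j=0$ for all $j$.

Now let $A$ and $B$ be holomorphic on the axis, and let $0<\eta<1$. The variable $t_0$ only subtracts $t_0$ from $B$. After conjugation by a constant diagonal matrix, we have $|A|\leq\eta$ on a fixed disc in $p$, for $|z|$ small enough. Replace $A$ by $A/\eta$ and $t_k$ by $\eta^{k-1}t_k$ ($k\geq2$), and divide $B$ by a large constant. The initial data and the coefficients of (\ref{CK}) are then bounded independently of $\eta$. The Cauchy--Kovalevskaya theorem, with parameter $z$, gives a solution on a polydisc whose radius $\rho$ is independent of $\eta$. In the original variables it covers $|t_k|<\rho/\eta$ for $k\geq2$, and $\eta$ is arbitrary.

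ii) We may assume $\tau=0$. The two restrictions have generators with the same pair $(L,Q)$. On either structure, the operators $\delta_k=\nabla_{\partial_k}-z^{-1}D^k$, $k\neq1$, preserve $H$ and commute. By repeated use of Lemma \ref{transport}, the generator extends to a generator $v$ killed by all $\delta_k$. Let $L_t$ and $\vartheta+Q_t$ be the images of $L$ and $\vartheta+Q$ under $\exp\ad(z^{-1}\sum_{k\neq1}t_kD^k)$. They commute with the $\delta_k$ and kill $v$ on the axis, so they kill $v$ everywhere. Since $L_t\equiv D^n$ modulo $z$, the relations
$$
L_tv=(\vartheta+Q_t)v=\delta_kv=0
$$
determine all connection matrices in the frame $v,\dots,D^{n-1}v$.
\end{proof}

We denote by $\nabla(\cL,Q)$ the structure along $Z$ which a pair defines in this way. A lift acts on pairs by a change of the variable $p$. The remaining part of $G$ acts as follows.

\begin{lem}\label{action}
For $f\in\mathfrak n$, the pull-back of $\nabla(\cL,Q)$ by $\exp X_f$ has, on the axis, a generator killed by the images of $L$ and $\vartheta+Q$ under $\exp\ad(z^{-1}\hat f)$.
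\end{lem}

\begin{proof}
Pull the structure back by $(p,s)\mapsto\exp(sX_f)(0,p,0,\dots,0)$. The flow preserves $\circ$ and $X_f$, so $z\nabla_{\partial_s}\equiv\hat f$ modulo $z$. Extend the generator by Lemma \ref{transport}. The images of $L$ and $\vartheta+Q$ under $\exp\ad(sz^{-1}\hat f)$ commute with $\delta$, hence kill the extension. Put $s=1$.
\end{proof}

\section{Formal classification: non-regular Euler fields}\label{sec-formal}

For $\lambda=\epsilon a/b$ put $y=z^ap^{-\epsilon b}$. Let $\mathfrak v_\lambda$ be the finite-dimensional space of operators
\begin{equation}\label{nu}
\nu=\sum_{m\geq1}y^m\nu_m(\theta),\qquad \deg\nu_m\leq\min(am+1,n-1),
\end{equation}
which preserve $\cP[z]$. Here the $\nu_m$ are polynomials. The operators with $\deg\nu_m\leq am$ for all $m$ form a nilpotent algebra $\mathfrak u_\lambda$ of endomorphisms of $\cP[z]$. For $\nu$ as in (\ref{nu}) put $[\nu]=\sum\gamma_me_m$, where $\gamma_m$ is the coefficient of $\theta^{am+1}$ in $\nu_m$. This is the class of $z\nu$ modulo $z\cW$. For $\lambda\notin\mathbb Q$ put $\mathfrak v_\lambda=\mathfrak u_\lambda=0$.

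\begin{thm}\label{list}
Let $h$ be a normal form {\rm(E2)}, {\rm(E3)} or {\rm(E4)}. Up to gauge isomorphism, the structures along $Z$ which induce $E_h$ are the structures $\nabla(\cL,\,c/z+\alpha+Q^0)$ with $\alpha\in\C$ and $(h,Q^0,\cL)$ in the following list.

i) $h=c$, $Q^0=0$ and $\cL=\partial^n+\sum_{j=2}^nu_j(p)\partial^{n-j}$, with arbitrary $u_j\in\C\{p\}$.

ii) $h=c+xp^2$, $Q^0=p^2\partial-(n-1)p$ and $\cL=\partial^n$.

iii) For $\lambda\notin\mathbb Q$ or $|\lambda|\geq1$, and $\nu\in\mathfrak v_\lambda$: $h=c+\lambda xp+[\nu]$, $Q^0=\lambda\theta+\nu$ and $\cL=\partial^n$.

iv) For $\lambda=a/b\in(0,1)$: $h=c+\lambda xp$, $Q^0=\lambda\theta$ and
$$
\cL=\partial^n+\sum_{m\geq1}\ \sum_{am<j\leq\min(n,bm)}c_{mj}\,z^{-am}p^{bm-j}\partial^{n-j},\qquad c_{mj}\in\C .
$$

v) For $\lambda=1-1/b$, $2\leq b<n$: $h=c+\lambda xp+x^b$, $Q^0=\lambda\theta+z^{b-1}\partial^b$ and
$$
\cL=\partial^n+\sum_{1\leq m\leq n/b}c_m\,z^{-(b-1)m}\partial^{n-bm},\qquad c_m\in\C .
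$$

vi) For $\lambda=-a/b\in(-1,0)$: $h=c+\lambda xp$, $Q^0=\lambda\theta$ and
\begin{equation}\label{negL}
\cL=\partial^n+\sum_{m\geq1}\ \sum_{0<j<\min(n,bm)-am}c_{mj}\,z^{am}p^{bm-j}\partial^{n-j},\qquad c_{mj}\in\C .
\end{equation}

vii) For $\lambda=-1+1/b$, $2\leq b<n$: $h=c+\lambda xp+x^bp^{2b}$, $Q^0=\lambda\theta+\nu$, and $\cL$ is as in {\rm(\ref{negL})}. Here $(c_{mj})$ runs through a subvariety isomorphic to $\C^{\lfloor n/b\rfloor-1}$, and $\nu$ is determined by $\cL$. Both are computed by the recursion {\rm(\ref{rec})}.

Each of these structures is holomorphic near every point of $Z$. Distinct ones are not gauge isomorphic, except that in iii) the operators $\nu$ and $R\nu R^{-1}$, $R\in1+\mathfrak u_\lambda$, give the same class.
\end{thm}

In particular, there is no such structure if $h$ does not occur in the list. We call the structures of Theorem \ref{list} normal forms.

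\begin{thm}\label{germs}
Every formal $(TE)$-structure over $\cN_n$ with non-regular Euler field is formally isomorphic to the germ of a normal form at a point of $Z$. The germs of normal forms $\nabla$ at $\tau$ and $\tilde\nabla$ at $\tilde\tau$ are formally isomorphic if and only if $h=\tilde h$ and there is $\Phi\in G_h$ such that $\Phi(\tau)=\tilde\tau$ and $\Phi^*\tilde\nabla$ is gauge isomorphic to $\nabla$ along $Z$.
\end{thm}

The group $G_h$ is given by Theorem \ref{euler} iii), and its action by Lemma \ref{action}.

\begin{proof}[Proof of Theorem \ref{germs}]
By Proposition \ref{unfold}, structures and gauge isomorphisms extend from a germ at a point of $Z$ to $U$. By Lemma \ref{group}, so do isomorphisms of the base. Now apply Theorems \ref{euler} and \ref{list}.
\end{proof}

By Proposition \ref{unfold}, Theorem \ref{list} is a statement about pairs. We prove it in four steps, with $c=0$.

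\subsection{The first step: $g$ has a multiple zero}

\begin{lem}\label{nopoles}
Let $(L,Q)$ be any pair such that $g(0)=0$ and $\lambda=g'(0)$ is not a positive real number. Then $\cL$ is pole-free, and $\cL_0=\cL|_{z=0}$ satisfies $[q_0,\cL_0]=-ng'\cL_0$.
\end{lem}

\begin{proof}
Write $[\vartheta+Q,L]=RL$. Modulo $z$ the left side is $nx^n-nx^{n-1}h_p$, so $r_0=n(1-g')$. The component $z^w\ell$ of lowest degree of $L$ therefore satisfies
$$
w\ell+[q_0,\ell]=n(1-g')\ell .
$$
Let $\ell$ have order $d\leq w$, and let its leading coefficient vanish to order $i$. The equation gives $w-n+\lambda(i+n-d)=0$. If $w<n$, this forces $\lambda>0$. So $w=n$ and $\ell=\cL_0$.
\end{proof}

\begin{lem}
If an axial structure has a symbol of type {\rm(E4)}, then it is given by Theorem \ref{list} ii), with a unique $\alpha$.
\end{lem}

\begin{proof}
Write $q_0=g\partial+q(p)$ and $\alpha=q(0)$. By Lemma \ref{nopoles}, $q_0-\alpha$ acts on $\ker\cL_0$, whose non-zero elements vanish to orders $0,\dots,n-1$. It raises the vanishing order, and its kernel has dimension at most one. So it is a single nilpotent Jordan block. There is thus a basis $\psi_j=(q_0-\alpha)^j\psi_0$ in which $\psi_j$ vanishes to order $j$.

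The function $f=\psi_{n-2}/\psi_{n-1}$ has a simple pole and satisfies $gf'=1$. Hence $dp/g$ has a double pole without residue. So $g=p^2$, and $g_k=c_{k1}p^{2k+1}$ for $k\geq2$. The quotients $\psi_j/\psi_{n-1}$ are polynomials of degree $<n$ in $1/p$, so $\ker\cL_0$ is $\cP$ times a unit. After rescaling $v$ we have
$$
\cL_0=\partial^n,\qquad q_0=\alpha+p^2\partial-(n-1)p .
$$

Assume that $\cL\equiv\partial^n$ and $Q\equiv q_0$ modulo $z^w$, where $w\geq1$ and $Q$ has order $<n$. Every linear map $\cP\to\cO(\Delta)$ is given by a unique operator of order $<n$. Modulo $z^{w+1}$, the solutions of $\cL$ are therefore generated by the functions $\psi+z^w\varphi\psi$, $\psi\in\cP$, for such an operator $\varphi$. It is determined up to $\mathrm{End}(\cP)$. The solutions are preserved by $\vartheta+Q$, so
$$
(w+\ad q_0)\varphi+q_w\in\mathrm{End}(\cP).
$$
As $w+\ad q_0$ is invertible on $\mathrm{End}(\cP)$, we can choose $\varphi$ so that this expression is zero.

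On the leading coefficients of operators of order $k$, the map $w+\ad q_0$ acts as $w+p^2\partial-2kp$, which is injective. So $\varphi$ and $q_w$ have the same order. For $k=w+1<n$ this action is $\Lambda_k$. Hence $g_k\in\operatorname{im}\Lambda_k$, and $g_k=0$ by Lemma \ref{coker}. In all cases, then, $\varphi$ has order at most $w$, and $1-z^w\varphi$ is a unit of $\cW$. For the generator $(1-z^w\varphi)v$ our assumption holds modulo $z^{w+1}$. In the limit we obtain ii).

Finally, the trace of the coefficient of $z$ in $B$ is a gauge invariant by (\ref{gauge}), and it determines $\alpha$.
\end{proof}

\subsection{The second step: homogeneous pairs}

From now on $h$ is of type (E2) or (E3). We give $z$, $p$, $\partial$ the {\it weights} $1$, $\lambda$, $-\lambda$. These are their eigenvalues under $\ad S$, where $S=\vartheta+\lambda\theta$. Note that $z^{-1}\hat h=\lambda\theta+\nu_h$ with $\nu_h$ of weight zero.

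\begin{lem}\label{homog}
There is a generator for which $\cL$ is homogeneous of weight $-n\lambda$ and $Q=\alpha+\lambda\theta+\nu$, where $\alpha\in\C$ and $\nu=\sum_{w\geq1}z^wq_w$ has weight zero and order $<n$. The number $\alpha$ is unique. The generator is unique up to a unit of weight zero and order $<n$.
\end{lem}

\begin{proof}
We have $q_0=\lambda\theta+q(p)$. If $\lambda\neq0$, we make $q$ constant by rescaling $v$. If $\lambda=0$, it is constant because $[q,\cL_0]=0$ by Lemma \ref{nopoles}. For $w\geq1$, the unit $1+z^wr_w$ subtracts $(w+\lambda\ad\theta)r_w$ from $q_w$. This map multiplies $p^j\partial^k$ by $w+\lambda(j-k)$. For fixed $w$ and $k$, the non-zero values of this factor are bounded away from zero. So we can remove all terms of non-zero weight from $Q$ without shrinking $\Delta$.

The operator $\Xi=\vartheta+z^{-1}\hat h$ preserves $H$ and does not depend on $v$. We have
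$$
\Xi(Rv)=\bigl([S,R]-\alpha R\bigr)v+\bigl(\nu_hR-R\nu\bigr)v .
$$
Let $\mathfrak M\subset\cW$ be the ideal generated by $p$, $z$ and $D$. On each finite-dimensional space $\cW/\mathfrak M^l$, the first bracket is a semisimple function of $R$. The second raises the degree, so it is nilpotent, and it commutes with the first. Hence the semisimple part of $\Xi$ on $H/\mathfrak M^lH$ is
$$
Rv\mapsto([S,R]-\alpha R)v .
$$
Also $\bigcap_l\mathfrak M^lH=0$, because $D^nH\subset zH$.

Taking $R=L$ we get $[S,L]v=0$. The operator $[S,L]-n(1-\lambda)L$ has order $<n$, so it vanishes. Thus $L$ is homogeneous, and reducing $Q$ modulo $\cW L$ preserves its form.

Let $Rv$ be a second generator as in the statement, with $R$ of order $<n$. It is an eigenvector of the semisimple part of $\Xi$, with eigenvalue $-\tilde\alpha$. So $[S,R]=(\alpha-\tilde\alpha)R$. The constant term of $R$ is non-zero, so $\alpha=\tilde\alpha$ and $R$ has weight zero.
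\end{proof}

If $\lambda=0$, then $\nu=0$, $\cL$ is independent of $z$, and the units of weight zero are functions of $p$. Up to a constant factor, exactly one of them removes the term $\partial^{n-1}$. This gives i). If $\lambda\notin\mathbb Q$, then $\nu=0$ and $\cL=\partial^n$, as in iii).

In the remaining cases $\nu$ has the form (\ref{nu}) and $h=\lambda xp+[\nu]$. Up to a constant factor, the units of weight zero and order $<n$ are the elements of $\cW$ of the form
\begin{equation}\label{units}
R=1+\sum_{m\geq1}y^mR_m(\theta),\qquad\deg R_m\leq\min(am,n-1).
\end{equation}
Suppose that $\cL=\partial^n$. Then (\ref{pair}) says $\nu\in\mathfrak v_\lambda$. A unit (\ref{units}) preserves $\cL$ if and only if it lies in $1+\mathfrak u_\lambda$, and it then acts on $\nu$ by conjugation. So for iii) it only remains to achieve $\cL=\partial^n$.

\subsection{The third step: positive rational $\lambda$}

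By Lemma \ref{homog}, $\cL-\partial^n$ is a combination of the monomials $z^{-am}p^{bm-j}\partial^{n-j}$ with $1\leq j\leq\min(n,bm)$. The condition $L-D^n\in z\cW$ means $j>am$. If $a\geq b$, this gives $\cL=\partial^n$.

Let $a<b$. The monomials of weight zero are $z^{am}p^{k-bm}\partial^k$ with $k\geq bm$. In (\ref{units}) we need $k\leq am$, so $R=1$ and the homogeneous pair is unique. In (\ref{nu}) we need $k\leq am+1$, so $m=1$ and $k=b=a+1$. Thus either $\nu=0$, or $\nu=z^{b-1}\partial^b$ and $h$ is as in v). If $\nu=0$, every $\cL$ as above satisfies (\ref{pair}), and we get iv).

In the second case put $z=1$. Then (\ref{pair}) says that $\partial^b$ preserves $\ker\cL$. So $\chi(\partial^b)$ kills $\ker\cL$ for some polynomial $\chi\neq0$. Division by the monic operator $\cL$ gives $\chi(\partial^b)=\cL'\cL$ in the Weyl algebra. The degree in $p$ is additive in this algebra, so $\cL$ has constant coefficients. Conversely, such an $\cL$ commutes with $\nu$. This gives v).

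\subsection{The fourth step: negative rational $\lambda$}

Now $y=z^ap^b$ and $\cL$ is pole-free. Let $I_m$ be the set of integers $i$ with $0\leq i<n\leq i+bm$, so that $|I_m|=\min(n,bm)$. Write
$$
p^n\cL=\sum_{m\geq0}y^mP_m(\theta),\qquad P_0=\theta(\theta-1)\cdots(\theta-n+1).
$$
For $m\geq1$, the polynomial $P_m$ has degree $<n$ and vanishes on $\{0,\dots,n-1\}\setminus I_m$. The solutions have a unique basis with $\psi_i\equiv p^i$ modulo $p^n$, for $0\leq i<n$. By homogeneity
$$
\psi_i=p^i\Bigl(1+\sum_{m\geq1}\varphi_m(i)y^m\Bigr),
$$
where $\varphi_m$ is a function on $I_m$, which we extend by zero to $\mathbb Z$. On $I_m$ we have $P_m(i)=-P_0(i+bm)\varphi_m(i)$ plus terms of index less than $m$, and $P_0(i+bm)\neq0$.

The unit $1+y^mR_m(\theta)$ adds $R_m|_{I_m}$ to $\varphi_m$ and does not change $\varphi_1,\dots,\varphi_{m-1}$. By interpolation we can therefore arrange, for $m=1,2,\dots$, that $P_m$ vanishes at the first $\min(am+1,|I_m|)$ points of $I_m$. This is the form (\ref{negL}). If $a\geq b$, it reads $\cL=\partial^n$, which completes iii).

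Let $a<b$. The number of points just used is $\min(am+1,n)$, which exceeds $\deg R_m$. So the pair with $\cL$ as in (\ref{negL}) is unique. The operator $\nu$ preserves the solutions if and only if
\begin{equation}\label{nupsi}
\nu\psi_i=\sum_{l\geq1,\ i+bl<n}\nu_l(i)\,z^{al}\psi_{i+bl}\qquad(0\leq i<n).
\end{equation}
Comparing coefficients, this means that for $m\geq0$ and $i\in I_{m+1}$,
\begin{equation}\label{rec}
\nu_{m+1}(i)=\sum_{\substack{l+k=m+1\\ l,k\geq1}}\bigl(\nu_l(i)\,\varphi_k(i+bl)-\nu_l(i+bk)\,\varphi_k(i)\bigr).
\end{equation}
If $\nu=0$ there is no condition, and we get vi).

Let $\nu\neq0$. By (\ref{rec}), the first non-zero $\nu_m$ vanishes on $I_m$. Hence $\min(n,bm)\leq\min(am+1,n-1)$. This forces $m=1$, $b=a+1<n$ and $\deg\nu_1=b$. So $h=\lambda xp+e_1+\gamma e_2$ and
$$
\nu_1=\prod_{i\in I_1}(\theta-i).
$$
Our normalization gives $P_1=0$, so $\varphi_1=0$. Then $\nu_2$ vanishes on $I_2$, and $\nu_2=0$ for reasons of degree. Thus $\gamma e_2=0$ and $h$ is as in vii).

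It remains to solve (\ref{rec}) with $\deg\nu_m\leq\min(am,n-1)$ for $m\geq2$. Such a polynomial is determined by its values on $I_m$. Let $V_m$ be the space of functions on $I_m$ modulo polynomials of degree at most $am$. Given the data of lower index, a choice of the coefficients $c_{mj}$ is the same as a choice of the class of $\varphi_m$ in $V_m$. Put
$$
(\Sigma_m\varphi)(i)=\nu_1(i)\varphi(i+b)-\nu_1(i+bm)\varphi(i),\qquad i\in I_{m+1}.
$$
Values of $\varphi$ outside $I_m$ occur here with the factor zero, so we may compute with any polynomial which interpolates $\varphi$. For $d<bm$ we find
\begin{equation}\label{lead}
\Sigma_m\theta^d=b(d-bm)\,\theta^{d+a}+\text{lower terms}.
\end{equation}
So $\Sigma_m$ induces a map $V_m\to V_{m+1}$. Equation (\ref{rec}) can be solved for $\nu_{m+1}$ exactly when the image of $\varphi_m$ under this map takes a prescribed value. That value is a polynomial in the data of lower index, and it vanishes if $\varphi_1=\dots=\varphi_{m-1}=0$.

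Put $m_0=\lfloor n/b\rfloor$. If $m<m_0$, the polynomials (\ref{lead}) have degree less than $|I_{m+1}|=b(m+1)$, and so the map is injective. Hence $\varphi_m=0$ for $m<m_0$. If $m\geq m_0$, the polynomials (\ref{lead}) and those of degree $<a$ span all polynomials of degree at most $b(m+1)-2$. This number is at least $n-1$, so the map is surjective. The solutions therefore form an affine space of dimension
$$
\sum_{m\geq m_0}(\dim V_m-\dim V_{m+1})=\dim V_{m_0}=m_0-1 .
$$
This gives vii).

In cases i)--vi) the pair visibly converges. In case vii), $\cL$ has polynomial coefficients, so the $\psi_i$ are holomorphic. Then (\ref{nupsi}) and Cramer's rule show that $\nu$ converges. Proposition \ref{unfold} i) completes the proof of Theorem \ref{list}. \qed

\begin{rem}{\rm If $\lambda\geq n-1$ is an integer, then $\mathfrak v_\lambda=\mathfrak u_\lambda$ is the algebra of all strictly triangular $n\times n$ matrices. For fixed $\alpha$, the gauge classes over $E_{\lambda xp}$ are then the conjugacy classes of the unitriangular group. Removing the identifications in iii) would require a list of these classes for all $n$.}
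\end{rem}

\section{Holomorphic classification}\label{sec-hol}

We use the following fact (see Theorem 5.6 of \cite{DH19}).

\begin{lem}\label{point}
A formal gauge isomorphism $T$ between holomorphic $(TE)$-structures converges if its restriction to $t=0$ does.
\end{lem}

\begin{proof}
Parallel transport extends $T(z,0)$ to a holomorphic solution of (\ref{gauge}) on the product of a punctured disc and a polydisc. By (\ref{gauge}), its Taylor coefficients in $t$ are meromorphic at $z=0$ and agree with those of $T$. So its Laurent series in $z$ has no negative part, and equals $T$.
\end{proof}

\subsection{Non-regular Euler fields}

\begin{thm}\label{conv}
Every formal isomorphism between holomorphic $(TE)$-structures over $\cN_n$ with non-regular Euler fields is holomorphic. Consequently, Theorem \ref{germs} remains true with holomorphic structures and holomorphic isomorphisms.
\end{thm}

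\begin{proof}
It suffices to treat a gauge isomorphism $T$, with $c=0$. Put $\lambda=g'(0)$.

Suppose first that $\lambda$ is not a positive real number. By Lemma \ref{nopoles}, the $\cO(\Delta)[[z]]$-module spanned by $v,\partial v,\dots,\partial^{n-1}v$ is stable under $\partial$. It is also stable under $\vartheta$, because $\vartheta\partial^jv=-\partial^jQv$. So both structures restrict to regular singular connections at $t=0$. A formal isomorphism between such connections converges, and Lemma \ref{point} applies.

Let $\lambda>0$. Here we estimate $T$ directly. After a lift we have $g=\lambda p$. On the axis, (\ref{gauge}) reads
$$
[N,T]=-z\partial T+zM'T,\qquad z\vartheta T=[h(N,p),T]+zM''T,
$$
where $M'$ and $M''$ are linear operators on matrices, holomorphic in $(z,p)$. We have $[h(N,p),T]=(\lambda p+K)[N,T]$, where
$$
KY=\sum_{k\geq2}g_k(p)\sum_{i<k}N^iYN^{k-1-i}.
$$
Therefore
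\begin{equation}\label{poincare}
(\vartheta+\lambda\theta+K\partial)T=MT
\end{equation}
with $M=\sum M_jz^j$ holomorphic.

Fix a small $\rho>0$ and use the norm $\|\sum f_ip^i\|=\sum|f_i|\rho^i$. After conjugation by a constant diagonal matrix, $N$ is so small that $\|K\|\leq\lambda\rho$. Since $\|(k+\lambda\theta)f\|=k\|f\|+\lambda\rho\|\partial f\|$, the coefficients of $T=\sum T_kz^k$ satisfy
$$
k\|T_k\|\leq\sum_{j=0}^k\|M_j\|\,\|T_{k-j}\|
$$
by (\ref{poincare}). Choose $r>0$ with $C=\sum\|M_j\|r^j<\infty$. For $k>2C$, the number $\|T_k\|r^k$ is at most the maximum of its predecessors. So $T$ converges on the axis, and Lemma \ref{point} applies again.

The last claim follows because the normal forms are holomorphic near every point of $Z$.
\end{proof}

\subsection{Regular Euler fields}

The holomorphic part of the next statement combines Malgrange's theorem \cite{Ma86} with a classical argument of Birkhoff. We include it to cover all Euler fields.

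\begin{prop}\label{regular}
i) Restriction to $t=0$ is a bijection from the holomorphic (respectively formal) isomorphism classes of $(TE)$-structures over $\cN_n$ with regular Euler field to the holomorphic (respectively formal) gauge classes of connections $z^{-2}B(z)dz$ for which $B(0)$ has a single Jordan block.

ii) Each class contains a polynomial matrix $B$ with $\deg B_{ij}\leq1+k_i-k_j$ for some integers $k_i$.

iii) For such a $B$, put $K=\mathrm{diag}(k_i)$ and let $\Gamma$ be the value of $z^{-K-1}Bz^K+K$ at $\infty$. Every holomorphic isomorphism $T$ between two such matrices $B$ and $\tilde B$ is polynomial, with $\deg T_{ij}\leq k_i-\tilde k_j+d$. Here $d$ is an integer which is an eigenvalue of $\tilde\Gamma$ minus an eigenvalue of $\Gamma$.
\end{prop}

\begin{proof}
i) By Theorem \ref{euler} we may take $h=x$. On the axis, $\vartheta+\partial$ then preserves $H$. So a frame at $p=0$ extends to a frame killed by $\vartheta+\partial$. In this frame, the axial structure is the pull-back of its restriction to $p=0$ by $(z,p)\mapsto ze^{-p}$. Conversely, every such pull-back with $B(0)$ a nilpotent Jordan block is an axial structure with symbol $x$. Now apply Proposition \ref{unfold} and Lemma \ref{point}.

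ii) Each formal class contains a convergent connection, because the Levelt--Turrittin normal form converges and formal lattices are completions of convergent ones. Extend the connection to $\mathbb P^1$ with a logarithmic pole at $\infty$, and split the bundle into line bundles. This gives a frame $\underline s$ on $\C$ such that $\underline s\,z^K$ is a frame at $\infty$. The bounds express that the pole there is logarithmic.

iii) By (\ref{gauge}), $T$ extends to $\C$. The matrix $z^{-K}Tz^{\tilde K}$ solves a system with a logarithmic pole at $\infty$, so it is meromorphic there. Its leading term $Yz^d$ satisfies $dY+\Gamma Y-Y\tilde\Gamma=0$.
\end{proof}

Put $\Theta=z\vartheta$ and take $c=0$. A connection as in i) has a generator $v$ with
$$
\Theta^nv=z\sum_{j<n}u_j(z)\Theta^jv .
$$
By the Newton polygon, every cyclic vector of every meromorphic connection of rank $n$ with slopes less than one satisfies such an equation. So all these connections occur. In the two extreme cases, short formal normal forms are available. (Part i) is a computation in the style of Barlet's $(a,b)$-modules \cite{Ba}.)

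\begin{prop}
i) If the connection is regular singular, it has a generator killed by a finite sum $\sum_{k\geq0}z^kP_k(\vartheta)$. Here $P_0$ is monic of degree $n$, and for $k\geq1$ the polynomial $P_k$ has degree $<n$ and lies in a fixed complement of
$$
\{P_0(\vartheta+k)R(\vartheta)\bmod P_0:\ \deg R\leq k\}.
$$
If no two roots of $P_0$ differ by a non-zero integer, this form is unique and has $n+\binom{n-1}2$ parameters.

ii) If $u_0(0)\neq0$, there is a formal generator with $\Theta^nv=\sum_{j<n}a_j\Theta^jzv$, for unique constants $a_j$ with $a_0\neq0$.
\end{prop}

\begin{proof}
i) By the Fuchs criterion, $v$ is killed by a series $\sum_{k\geq0} z^kP_k(\vartheta)$ with the stated degrees. Up to a constant factor, the other generators are $(1+\sum z^kR_k(\vartheta))v$ with $\deg R_k\leq\min(k,n-1)$. The first non-zero $R_k$ subtracts $P_0(\vartheta+k)R_k$ modulo $P_0$ from $P_k$, and leaves the earlier terms unchanged. The factor $P_0(\vartheta+k)$ is invertible modulo $P_0$ for large $k$, and for all $k\geq1$ in the non-resonant case. The claims follow. The resulting isomorphism converges because the singularity is regular.

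ii) Give $\Theta$ and $z$ the weights $1$ and $n$. As $[\Theta,z]=z^2$ has weight $2n>n+1$, the associated graded ring is commutative. The associated graded module is $\C[z,\Theta]/(\Theta^n-u_0(0)z)$. So the module of sections is free over $\C[[\Theta]]$ with basis $v$. It is determined by the series $\varphi$ of order $n$ with $zv=\varphi(\Theta)v$. Passing to $(1+\gamma\Theta^k)v$, $k\geq1$, adds to $\varphi$ the term $-k\gamma\Theta^{k-1}\varphi^2$ and terms of higher order. Hence $\varphi$ modulo $\Theta^{2n}$ is a complete invariant, and so is $\Theta^n/\varphi$ modulo $\Theta^n$.
\end{proof}

\section{Which Euler fields are induced?}\label{sec-induced}

\begin{thm}\label{induced}
For an Euler field $E$ on $\cN_n$, the following are equivalent.

a) $E$ is induced by a holomorphic $(TE)$-structure.

b) $E$ is induced by a formal $(TE)$-structure.

c) The normal form of $E$ is of type {\rm(E1)}, of type {\rm(E2)}, of type {\rm(E3)} with $|\lambda|\geq1$, or one of
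$$
c+\bigl(1-\tfrac1b\bigr)xp+x^b,\qquad c-\bigl(1-\tfrac1b\bigr)xp+x^bp^{2b},\qquad c+xp^2,
$$
where $2\leq b<n$.

d) An automorphism of $\cN_n$ transforms $E$ into a field $E_h$ for which every $g_k$ is a polynomial of degree at most $2k$.
\end{thm}

\begin{proof}
Clearly a) implies b). Theorems \ref{list} and \ref{germs} show that b) implies c).

The symbols in c) satisfy the bounds in d). For type (E3) with $a\geq b$, this is the inequality $1+(a+b)m\leq2(1+am)$. Translating the base point $\tau\in Z$ to the origin replaces $h$ by
$$
\tau(x)-x\tau'(x)+h(x,p+\tau'(x)).
$$
This preserves the bounds, so c) implies d).

Assume d). A monomial $x^kp^j$ with $j\leq2k$ is a product of $k$ factors taken from $x$, $xp$ and $xp^2$. Replace these by $z\partial$, $z\theta$ and $z(p^2\partial-(n-1)p)$, which preserve $\cP[z]$. In this way $h$ gives an operator $zQ\in\hat h+z\cW$ which has polynomial coefficients and preserves $\cP[z]$. So $(D^n,Q)$ is a convergent pair. By Proposition \ref{unfold} i), it defines a holomorphic $(TE)$-structure which induces $E_h$.
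\end{proof}

For $n=2$, condition d) says that $g\partial$ is conjugate to a polynomial field of degree at most two. This is the criterion of \cite{DH20}.

\begin{exa}{\rm On $\cN_3$ consider the Euler fields
\begin{align*}
E^{(s)}&=t_0\partial_0+t_1^2\partial_1+\bigl((4t_1-1)t_2+st_1^5\bigr)\partial_2,\\
\tilde E^{(s)}&=t_0\partial_0-\tfrac13t_1\partial_1+\bigl(-\tfrac53t_2+st_1^5\bigr)\partial_2 .
\end{align*}
Their symbols are $xp^2+sx^2p^5$ and $-\frac13xp+sx^2p^5$. Each is induced by a $(TE)$-structure only for $s=0$. In the first family, $\Lambda_2$ is bijective on $p\,\C[[p]]$. So all $E^{(s)}$ are conjugate under formal automorphisms $t_2\mapsto t_2+\varphi(t_1)$. Thus the formal isomorphism class of an $F$-manifold germ with Euler field does not determine whether it carries a $(TE)$-structure.}
\end{exa}

The criterion extends to all products of the germs $\cN_n$ and of one-dimensional germs. By \cite{DH17}, this covers every Euler field for the multiplication of any regular $F$-manifold.

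\begin{cor}
An Euler field on such a product is induced by a $(TE)$-structure if and only if its component on each factor $\cN_n$ satisfies the conditions of Theorem \ref{induced}.
\end{cor}

\begin{proof}
The Euler field is a sum of Euler fields on the factors (Theorem 2.11 of \cite{He02}). On a one-dimensional factor, $(t_0+c)\partial_0$ is induced by $A_0=1$, $B=-t_0-c$. If all components are induced, take the direct sum of the pull-backs of the structures.

Conversely, let $X$ be a linear combination of the unit fields of the factors with distinct constant coefficients. Modulo $z$, the matrix $A_X$ is block diagonal, and different blocks have different eigenvalues. So a formal gauge transformation, found by linear algebra at each order in $z$, makes $A_X$ block diagonal. By (\ref{flat1}) and (\ref{flat2}), the lowest off-diagonal coefficient of any $A_k$ or of $B$ commutes with $A_X|_{z=0}$, hence vanishes. Each block restricts to a formal $(TE)$-structure over its factor, and condition b) holds.
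\end{proof}

\section{Appendix: a differential equation}

We use Malgrange's index theorem \cite{Ma74} in the following form. An operator $g\partial+f$ with $f,g\in\C\{p\}$, where $g$ vanishes to order $r$, has index $1-r$ on $\C\{p\}$.

\begin{lem}\label{coker}
Let $g$, $r$, $\kappa$ and $J$ be as in {\rm(E4)}, and let $2\leq k<n$. Then $\Lambda_k$ is injective on $\C\{p\}$, and the functions $g^kp^j$, $J<j<J+r$, form a basis of a complement of its image.
\end{lem}

\begin{proof}
Put $w=k-1$. The operator $\Lambda_k-w$ raises the vanishing order, so $\Lambda_k$ is injective. Its cokernel therefore has dimension $r-1$. It remains to show that an equation $\Lambda_k\varphi=g^k\sum_{J<j<J+r}c_jp^j$ with convergent $\varphi$ forces all $c_j$ to vanish.

The meromorphic germ $\psi=\varphi/g^k$ satisfies $g\psi'+w\psi=\sum c_jp^j$. So $\chi=\sum c_jp^j-w\psi$ satisfies $g\chi'+w\chi=g\sum jc_jp^{j-1}$. For its Laurent coefficients this means
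$$
(i+w\kappa)\chi_i+w\chi_{i+r-1}=ic_i ,
$$
where $c_i=0$ outside the range $J<i<J+r$. Hence $\chi_i=0$ for $i<J+r$, and $\chi_{j+r-1}=jc_j/w$ for $J<j<J+r$. For $i\geq J+r$ we have $\chi_{i+r-1}=-(i+w\kappa)\chi_i/w$, and $i+w\kappa\neq0$ by the choice of $J$. If some $c_j$ were non-zero, the coefficients would grow factorially and $\chi$ would diverge.
\end{proof}

\end{document}
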